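\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Cov}{Cov}

\title{The density of diffusion-limited aggregation\\ on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

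\begin{document}
\maketitle

\begin{abstract}
Eldan showed that diffusion-limited aggregation on the hyperbolic plane has positive upper density. We prove that the density exists almost surely. It is a deterministic constant, the same in every sector and for every connected seed, and the convergence is exponentially fast in the radius. We also show that the aggregate has a stationary local limit, and that the largest vacant disc centered within distance $R$ of the first particle has radius $(1+o(1))\log R$.
\end{abstract}

\section{Introduction}

In \emph{diffusion-limited aggregation} (DLA), introduced by Witten and Sander \cite{WS}, diffusing particles arrive from infinity one at a time and stick where they first touch a growing cluster. Little has been proved about the model in Euclidean space. Kesten \cite{K} bounded the growth of the radius from above, and Dembo and Junge \cite{DJ} recently showed that the boundary of the lattice cluster grows linearly. The conjecture that the cluster has density zero remains open.

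When the diffusion is transient, the law of the next particle can be defined through the equilibrium measure of the cluster. Eldan \cite{E} used this to construct DLA on the hyperbolic plane $\HH$. He proved that the set $A_\infty$ of all particle centers almost surely satisfies
\begin{equation}\label{eldan}
\limsup_{R\to\infty}\frac{\#(A_\infty\cap B(o,R))}{\Vol B(o,R)}\ge c>0,
\end{equation}
where $B(o,R)$ is the closed hyperbolic disc around the first particle; see also the survey \cite{SH}. To our knowledge it has not been known whether this ratio converges, or whether its asymptotic behavior depends on the early history of the cluster. Our aim is to settle both questions.

Particles will be discs of an arbitrary fixed diameter $a>0$; the model of \cite{E} is $a=2$. For a finite set $A\subset\HH$ put $K(A)=\bigcup_{z\in A}B(z,a)$. We call $A$ an \emph{aggregate} if it is nonempty, its points are at mutual distances at least $a$, and $K(A)$ is connected. Starting from an aggregate $A_0$, one repeatedly adds a point of $\partial K(A)$ chosen according to the equilibrium measure of $K(A)$. The precise construction is in Section~\ref{sec2}. A \emph{sector} is the region between two geodesic rays from $o$, or the whole plane. Recall that $\Vol B(o,R)\sim\pi e^R$.

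\begin{theorem}\label{main}
There is a constant $\rho=\rho(a)\in(0,\infty)$ with the following property. For every aggregate $A_0$ and every $o\in A_0$ there is $\chi>0$ such that, almost surely,
\[
\sup_{\Sigma}\bigl|\#(A_\infty\cap\Sigma\cap B(o,R))-\rho\Vol(\Sigma\cap B(o,R))\bigr|=O\bigl(e^{(1-\chi)R}\bigr),
\]
where $\Sigma$ ranges over all sectors. In particular, the ratio in \eqref{eldan} converges almost surely to $\rho$.
\end{theorem}

The constant $\rho$ is the intensity of a point process, which may be thought of as DLA grown from an ideal point. In the upper half-plane model write $U_s=\{z\in\HH:|z|<s\}$. This is a hyperbolic half-plane.

\begin{theorem}\label{memory}
There are constants $C,\theta>0$ and a point process $\mathcal A$ on $\HH$, all depending only on $a$, such that for all $s,S>0$ and every aggregate $A_0$ with $K(A_0)\cap U_S=\varnothing$,
\[
d_{\mathrm{TV}}(A_\infty\cap U_s,\ \mathcal A\cap U_s)\le C(s/S)^\theta .
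\]
The law of $\mathcal A$ is invariant under the maps $z\mapsto\alpha z+\zeta$ with $\alpha>0$, $\zeta\in\RR$, and its intensity is $\rho\Vol$.
\end{theorem}

The main step in \cite{E} is that a distant disc of large constant radius is hit with probability at least $0.99$. We determine the size of the largest disc which is never hit. Here $d$ denotes the hyperbolic distance.

\begin{theorem}\label{holes}
Let $A_0=\{o\}$. There is $C=C(a)$ such that almost surely, for all large $R$,
\[
\log R-\log\log R-C\le\max_{z\in B(o,R)}d(z,A_\infty)\le\log R+C .
\]
\end{theorem}

\begin{remark}
We do not compute $\rho$ or optimize the exponents. Our proof is planar, and we do not prove the analogue of Theorem~\ref{main} in higher dimension. Lemma~\ref{screen} uses planar topology. Proposition~\ref{lyap} rests on the divergence of $\int^\infty ds/s$, whose counterpart in dimension $n\ge3$ is the convergent integral $\int^\infty ds/s^{n-1}$.
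\end{remark}

We now describe the plan of the proof. We drive two aggregates by the same Brownian paths and follow the particles on which they differ. Such discrepancies were tracked over bounded time intervals by Procaccia, Ye and Zhang \cite{PYZ} for stationary DLA, and Martineau \cite{M} bounded the speed of information in directed DLA. On a cylinder, the merging of two clusters driven by the same paths was observed numerically in \cite{MT}. Densities have also been studied on cylinders \cite{BY} and, through a renewal structure, for long-range DLA on $\mathbb Z$ \cite{A}. In our setting the number of growing tips increases exponentially, and we need to keep the discrepancies out of a half-plane forever.

The first ingredient is that the aggregate approaches every exposed ideal point at an exponential rate, as measured in the Euclidean metric. We prove this in Section~\ref{sec4}. We start from Eldan's bounds on the growth of the width and of the height \cite[Lemmas 3.1 and 3.3]{E} and combine them into a single Lyapunov function.

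The second ingredient, proved in Section~\ref{sec3}, is that a connected set which comes close to every point of a boundary interval stops almost all paths from that interval near their starting points. In Section~\ref{sec5} we deduce that the Euclidean speed of the discrepancies is integrable in time.

In Section~\ref{sec6} we show that any two aggregates can be made to grow the same long arm with probability bounded below. With probability bounded below, the discrepancies then never reach the target. If they get too close, we try again further on. This gives Theorem~\ref{memory}. The same control of discrepancies shows that distant directions are almost independent, and Theorem~\ref{main} follows by a second moment argument in Section~\ref{sec7}. Theorem~\ref{holes} is proved in Section~\ref{sec8}.

\section{Preliminaries}\label{sec2}

Constants $C,c>0$ may change from line to line. They depend only on $a$, unless a subscript or the text says otherwise.

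\subsection{The Poincar\'e half-plane model}
We take $\HH=\{z:\Im z>0\}$ with the metric $|dz|/\Im z$, and call $\Im z$ the \emph{height} of $z$. Euclidean distance is denoted by $\dist$. The functions $\log\Im z$ and $\log|z-\zeta|$, for $\zeta\in\RR$, are $1$-Lipschitz with respect to $d$. The real parts of the points of $B(x+iy,r)$ lie within $y\sinh r$ of $x$. We put $\Lambda=e^a$.

Brownian motion is always stopped on $\RR$. We use the standard estimate
\begin{equation}\label{hit}
\PP_p\bigl(\text{the path meets }\{|z-\zeta|\le s\}\bigr)\le\frac{Cs\,\Im p}{|p-\zeta|^2}\qquad(\zeta\in\RR,\ |p-\zeta|\ge2s).
\end{equation}

\subsection{The harmonic measure}
The \emph{excursion measure} is $\nu=\int_\RR\nu_\zeta\,d\zeta$, where $\nu_\zeta=\lim_{\eps\to0}\eps^{-1}\PP_{\zeta+i\eps}$. It has the strong Markov property and, as a measure on unparametrized paths, it is invariant under the isometries of $\HH$ \cite[Section 5.2]{L}. For an excursion $\gamma$ from $\zeta$ let $\rad\gamma=\max|\gamma-\zeta|$. Then
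\begin{equation}\label{exc}
\nu_\zeta(\rad\gamma\ge r)\le C/r,\qquad\nu_\zeta(\gamma\text{ meets }U_s)\le Cs/\zeta^2\quad(|\zeta|\ge2s).
\end{equation}

An \emph{obstacle} $K$ is a finite union of closed hyperbolic discs and rectangles $[x,x']\times(0,h]$. For $J\subset\RR$, let $u_{K,J}(p)$ be the probability that Brownian motion from $p$ ends in $J$ without touching $K$. This function is subharmonic in $\HH$. Let $\MM_{K,J}$ be the distribution under $\nu$ of the first hitting point of $K$, for excursions which start in $J\setminus\overline K$ and hit $K$. We omit $J$ when $J=\RR$. The following is a form of time reversal.

\begin{fact}\label{riesz}
$\MM_{K,J}=\Delta u_{K,J}$ in $\HH$, where $\Delta$ is the Euclidean Laplacian in the sense of distributions.
\end{fact}

\begin{proof}
By monotone convergence we may assume that $J$ is bounded and at positive distance from $K$. Let $G$ be the Green function of $-\Delta$ in $\HH$, and let $W$ be the point at which Brownian motion first hits $K\cup\RR$. The symmetry of the Green function of $\HH\setminus K$ says that $\EE_pG(W,q)=\EE_qG(W,p)$. Put $q=\zeta+i\eps$, divide by $\eps$, let $\eps\to0$ and integrate over $\zeta\in J$. This gives $\omega(p)-u_{K,J}(p)=\int G(p,z)\,\MM_{K,J}(dz)$, where $\omega$ is the harmonic measure of $J$ in $\HH$. Now apply $\Delta$.
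\end{proof}

Thus $\MM_K$ is the normal derivative of the escape probability times length, which is the measure used in \cite{E}. In particular, the excursions hitting a disc of radius $r$ have mass $2\pi/\log\coth(r/2)\le Ce^r$.

We record two consequences of the Poisson--Jensen formula. If $u\ge0$ is subharmonic near $\{|w-z|\le2s\}$, then
\begin{equation}\label{jensen}
\Delta u(\{|w-z|\le s\})\le C\max_{|w-z|=2s}u(w).
\end{equation}
If $z$ is an interior point of $K$ and $\bar u_K(z,R)$ is the mean of $u_K$ on $\partial B(z,R)$, then
\begin{equation}\label{mean}
\bar u_K(z,R)=\int_{B(z,R)}G_{B(z,R)}(z,w)\,\MM_K(dw),\qquad G_{B(z,R)}(z,w)\le\frac1{2\pi}\log\coth\frac{d(z,w)}2 .
\end{equation}

\subsection{Construction of the DLA in continuous time}
Take a Poisson process of pairs $(\gamma,t)$ with intensity $\nu\otimes dt$. This is the hyperbolic analogue of Brownian interlacements; see \cite{ET}. If $\gamma$ hits $K(A_{t-})$, it \emph{deposits} its first hitting point, which is added to the aggregate at time $t$. The Euclidean distance between this point and the starting point of $\gamma$ is the length of its \emph{flight}. We write $K_t=K(A_t)$ and $A_\infty=\bigcup_tA_t$.

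Each disc $B(z,a)$ is hit at a fixed finite rate, so there is no explosion. The process is Markov, with generator
\[
\LL f(A)=\int\bigl(f(A\cup\{w\})-f(A)\bigr)\,\MM_{K(A)}(dw),
\]
and so it is the continuous-time process of \cite{E}. If $f\ge0$ and $\LL f\le\alpha f$, then $\EE f(A_t)\le e^{\alpha t}f(A_0)$, by stopping at the $n$th jump and Fatou's lemma.

\section{Geometric lemmas}\label{sec3}

The first lemma converts escape probabilities into rates of growth.

\begin{lemma}\label{local}
Let $K$ be an obstacle, let $p\in B(z,a)\subset K$ and let $0<\eta\le a$. Then $\MM_K(B(p,\eta))\ge c_\eta\sup_{B(p,\eta/4)}u_K$.
\end{lemma}

\begin{proof}
Moving from $p$ toward $z$, we find $q$ with $d(p,q)\le\eta/4$ and $B(q,\eta/4)\subset K$. The measure $\MM_K$ vanishes in the interior of this disc, so \eqref{mean} gives $\bar u_K(q,3\eta/4)\le C_\eta\MM_K(B(p,\eta))$. By subharmonicity, $u_K\le C_\eta\bar u_K(q,3\eta/4)$ on $B(q,\eta/2)\supset B(p,\eta/4)$.
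\end{proof}

A disc has room for only boundedly many particles, and this limits the total flux that ever reaches it. Identities related to \eqref{mean} are used for lattice DLA in \cite{DJ}.

\begin{lemma}\label{flux}
For $z\in A_0$ and $R\ge0$ we have $\EE\int_0^\infty\sup_{B(z,R)}u_{K_t}\,dt\le C(1+R)e^R$.
\end{lemma}

\begin{proof}
The Poisson formula gives $\sup_{B(z,R)}u_{K_t}\le Ce^R\,\bar u_{K_t}(z,R+1)$. By \eqref{mean},
\[
\EE\int_0^\infty\bar u_{K_t}(z,R+1)\,dt\le C\,\EE\sum_{w\in(A_\infty\setminus A_0)\cap B(z,R+1)}e^{-d(z,w)}\le C(1+R),
\]
since an $a$-separated set has at most $Ce^k$ points in $B(z,k)$.
\end{proof}

Next we show that long flights are rare once the aggregate is close to the boundary. The reason is that the complement of a connected aggregate then consists of channels, each with a single narrow mouth.

\begin{lemma}\label{screen}
Let $A$ be an aggregate and $K=K(A)$, and suppose that $\dist(\zeta,K)\le\delta$ for all $\zeta\in[-2,2]$. For $0<r\le1$, the excursions from $[-1,1]$ which deposit a particle after a flight longer than $r$ have mass at most $C\delta/r^2$.
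\end{lemma}

\begin{proof}
\emph{Step} 1: We claim that for every interval $J\subset[-1,1]$,
\begin{equation}\label{mouth}
u_{K,J}(p)\le C\delta/\dist(p,J).
\end{equation}
For $\delta\ge1/10$ this holds even without $K$. We may therefore assume that $\delta<1/10$, $p\notin K$ and $\dist(p,J)\ge100\delta$. Put $\zeta_j=\inf J+3j\delta$ for $0\le j\le N$, where $N$ is minimal with $\zeta_N\ge\sup J$. Let $I_j$ be the Euclidean segment from $\zeta_j$ to a nearest point of $K$. These segments are disjoint. Set $E=[\zeta_0,\zeta_N]\cup\bigcup_jI_j$.

Call $q\in E\setminus K$ \emph{accessible} if some path from $p$ to $q$ lies, apart from its endpoint, in $\HH\setminus(K\cup E)$. The \emph{foot} of $q$ is $\zeta_j$ if $q\in I_j$, and is $q$ itself if $q\in\RR$. Suppose that two accessible points have feet $f,f'$ with $\zeta_0<f<\zeta_j<f'$. Join their paths at $p$ and prolong them along the segments to the feet. The result is a path from $f$ to $f'$ in the closed half-plane which misses $I_0\cup K\cup I_j$. But this set contains a path from $\zeta_0$ to $\zeta_j$, and the endpoints of the two paths interlace. This is impossible.

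Hence all feet of accessible points, other than $\zeta_0$, lie in one interval $[\zeta_j,\zeta_{j+1}]$. The accessible points are thus contained in two half-discs of radius $4\delta$ centered within $3\delta$ of $J$. A path counted by $u_{K,J}(p)$ first meets $E$ at an accessible point, so \eqref{mouth} follows from \eqref{hit}.

\emph{Step} 2: Divide $[-1,1]$ into at most $C/r$ intervals of length at most $r/4$. Let $J$ be one of them, with midpoint $\zeta$. Extended by zero, $u_{K,J}$ is subharmonic on $\{|p-\zeta|>r/8\}\cup\{\infty\}$. Apply \eqref{jensen} in the coordinate $1/(p-\zeta)$. With Fact~\ref{riesz} and \eqref{mouth} this gives
\[
\MM_{K,J}(\{|p-\zeta|\ge r/2\})\le C\max_{|p-\zeta|=r/4}u_{K,J}(p)\le C\delta/r .
\]
Summing over $J$ completes the proof.
\end{proof}

Finally, we estimate the effect of one excursion on the difference between two aggregates $A$ and $A'$. We allow $A'=\varnothing$. The points of $A\triangle A'$ are called \emph{discrepancies}.

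\begin{lemma}\label{drift}
Suppose that $K(A\triangle A')$ misses $U_D$, where $0<D<\infty$. Apply an excursion $\gamma$ to both aggregates, and let $D(\gamma)$ be the largest $s\le D$ such that the discs $B(z,a)$ around the new discrepancies miss $U_s$. Then, for all $r>0$,
\begin{align}
\int(D-D(\gamma))\,\mathbf 1_{\{\text{no flight of $\gamma$ is longer than }r\}}\,d\nu&\le Cr,\label{short}\\
\int\bigl(D(\gamma)^{-1/2}-D^{-1/2}\bigr)\,d\nu&\le CD^{-1/2}.\label{all}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma$ start at $\zeta$ and first hit $K(A\cup A')$ at $q$. If $q\in K(A)\cap K(A')$, then both aggregates receive $q$. So a new discrepancy can arise only if $q\in K(A\triangle A')$. In that case $|q|\ge D$, the point $q$ is deposited in one aggregate, and the other receives a later point of $\gamma$ or nothing.

Suppose that $D(\gamma)<D$ and that no flight is longer than $r$. Put $\ell=\min(\rad\gamma,r)$. Then $|\zeta|\ge D-\ell$, and the new discs lie within Euclidean distance $\Lambda\ell$ of $\zeta$. Hence $D-D(\gamma)\le(\Lambda+1)\ell$ and $|\zeta|\in[D-\ell,D+\Lambda\ell]$. By translation invariance and \eqref{exc}, the left side of \eqref{short} is at most $C\int\ell^2\,d\nu_0\le Cr$.

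For \eqref{all}, scale so that $D=1$. The left side equals $\frac12\int_0^1s^{-3/2}\nu(D(\gamma)<s)\,ds$. First let $s\le1/(4\Lambda)$. If $D(\gamma)<s$, then $\gamma$ visits $\{|p|\ge1\}$ and afterwards $U_{\Lambda s}$. Such excursions have mass at most $Cs$. For $|\zeta|\ge1/2$ this follows from the second bound in \eqref{exc}, and for $|\zeta|<1/2$ from the first bound and \eqref{hit}. So these values of $s$ contribute at most $C$.

The remaining values contribute at most $C\int(1-D(\gamma))\,d\nu$. Excursions with no flight longer than $1$ are handled by \eqref{short}. The others contribute only if $\rad\gamma\ge1$ and $\gamma$ meets $U_\Lambda$, and by \eqref{exc} these have mass at most $C$.
\end{proof}

\section{The process of heights}\label{sec4}

For an aggregate $A$ with $K=K(A)$, define
\[
X=\max_{p\in K}|\Re p|,\qquad Y=\max_{p\in K}\Im p .
\]
We want to show that $Y$ grows exponentially. As observed in \cite{E}, a highest point at horizontal distance $sY$ from the edge grows upward at rate at least $c/(1+s)$, and this rate decays as the edge moves away. We discount the height of each point by a factor $1-\eps\log(1+s)$. The loss caused by the motion of the edge then occurs at rate $C\eps/(1+s)$, which is smaller than the gain. The factor vanishes at a finite value of $s$, so the net gain is bounded below.

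For $\eps>0$, $y>0$ and $g\ge0$ put
\[
F(y,g)=y\bigl(1-\eps\log(1+g/y)\bigr),\qquad V=\max_{p\in K}F(\Im p,\ X-|\Re p|).
\]
A point with $|\Re p|=X$ shows that $V>0$, and clearly $V\le Y$.

\begin{proposition}\label{lyap}
There is $\eps_0>0$ such that for $0<\eps\le\eps_0$ and every aggregate,
\[
\LL X\le CV,\qquad\LL V\ge c_\eps V,\qquad\LL V^{-1}\le-c_\eps V^{-1}.
\]
\end{proposition}

\begin{proof}
Let $\xi$ be the increment of $X$ when a particle $w$ is added, and let $V'$ be the new value of $V$. The constants $C,c$ below do not depend on $\eps$.

\emph{Step} 1 (the width; compare \cite[Lemma 3.1]{E}): If $w$ is attached to the particle $x+iy$, then $\xi\le y\sinh2a$, and $\xi=0$ unless $X-|x|\le y\sinh2a$. For small $\eps_0$ the latter condition gives $F(y,X-|x|)\ge y/2$, and so $y\le2V$. The particles which satisfy this condition and have height in $[h,2h]$ lie in two sets of bounded hyperbolic diameter, so there are at most $C$ of them. Summing over dyadic $h$ gives
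\begin{equation}\label{width}
\xi\le CV,\qquad\LL X=\int\xi\,d\MM_K\le CV .
\end{equation}

\emph{Step} 2 (the height; compare \cite[Lemma 3.3]{E}): Let $p$ attain the maximum defining $V$. By reflection and scaling we may take $p=x+i$ with $x\ge0$. Put $s=X-x$. We claim that
\begin{equation}\label{gain}
\MM_K(B(p,a/2))\ge c/(1+s).
\end{equation}
Let $\mu=e^{a/16}$ and $h=(\mu-1)(1+s)/2$. Suppose that $x'+iy'\in K$ with $x'\ge x-h$ and $y'\ge\mu$, and put $g=X-|x'|\le s+h$. If $s\ge1$, then $g\le\mu s$, so $F(y',g)\ge\mu V>V$. If $s<1$, then $g\le\mu$, so $F(y',g)\ge\mu(1-\eps\log2)>1\ge V$ for small $\eps_0$. Both cases contradict the definition of $V$. Therefore $K$ misses the region
\[
\Omega=\{\Re z>x-h,\ \Im z>\mu\}\cup\{\Re z>x+s\}.
\]
Brownian motion from $x+i\mu^2$ leaves the rectangle $(x-h/2,x+h/2)\times(\mu,\mu+4\mu h)$ through its top side with probability at least $c/(1+s)$. From there a corridor in $\Omega$ of width $c(1+s)$ and length $C(1+s)$ leads to the right and then down to $\RR$. The path follows it with probability at least $c$. Thus $u_K(x+i\mu^2)\ge c/(1+s)$, and Lemma~\ref{local} gives \eqref{gain}.

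\emph{Step} 3: Since $F$ is convex in $g$, we have
\[
V'\ge F(1,s+\xi)\ge\tilde V:=V-\eps\xi/(1+s),
\]
and $\tilde V\ge V/2$ by \eqref{width} if $\eps_0$ is small. If $w\in B:=B(p,a/2)$, the new disc contains $x+i\sqrt\Lambda$. As $F$ is homogeneous of degree one and decreasing in $g$, in this case $V'\ge F(\sqrt\Lambda,s+\xi)\ge\sqrt\Lambda\,\tilde V$. Hence
\[
V'-V\ge cV\mathbf 1_B(w)-\frac{\eps\xi}{1+s},\qquad
\frac1{V'}-\frac1V\le-\frac{c\,\mathbf 1_B(w)}V+\frac{2\eps\xi}{(1+s)V^2}.
\]
Integrating, and using \eqref{width} and \eqref{gain}, we get
\[
\LL V\ge\frac{c-C\eps}{1+s}\,V,\qquad\LL V^{-1}\le-\frac{c-C\eps}{1+s}\,V^{-1}.
\]
Finally, $V>0$ forces $1+s<e^{1/\eps}$.
\end{proof}

\begin{corollary}\label{rise}
\textup{(i)} If $X_0\le bY_0$, then $\EE[1/Y_t]\le2e^{-c_bt}/Y_0$.

\textup{(ii)} Let $h\ge Y_0$ and $\sigma=\inf\{t:Y_t\ge h\}$. Then $\sigma<\infty$ almost surely, $Y_\sigma\le\Lambda h$, and $\PP(X_\sigma-X_0\ge kh)\le Ce^{-ck}$ for all $k\ge0$.
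\end{corollary}

\begin{proof}
For (i), take $\eps\le\eps_0$ with $\eps\log(1+b)\le1/2$. Then $V_0\ge Y_0/2$ and $\EE[1/Y_t]\le\EE[1/V_t]\le e^{-c_\eps t}/V_0$. This also shows that $\sigma<\infty$.

One particle multiplies $Y$ by at most $\Lambda$, so $Y_\sigma\le\Lambda h$. With $\eps=\eps_0$ we have $\LL(X-CV)\le0$ for a suitable $C$. Since $0<V\le\Lambda h$ up to time $\sigma$, optional stopping gives $\EE[X_\sigma-X_0]\le Ch$. Thus, from any aggregate with $Y<h$, the width gains $2Ch$ by time $\sigma$ with probability at most $1/2$. By \eqref{width}, its jumps up to time $\sigma$ are $O(h)$. The strong Markov property now gives the tail bound.
\end{proof}

\begin{corollary}\label{vacant}
If $A_0=\{o\}$, then $\PP(A_\infty\cap B(z,r)=\varnothing)\le C\exp(-ce^r)$ for all $z\in\HH$ and $r>0$.
\end{corollary}

\begin{proof}
We may assume that $r$ is large, $z=i$, and $o=iy$ with $y<e^{-r}$. Apply Corollary~\ref{rise}(ii) with $h=3\Lambda e^{-r}$. With probability at least $1-Ce^{-c/h}$ we have $X_\sigma\le1$. A highest point $p$ of $K_\sigma$ then satisfies $\cosh d(p,i)=(|p|^2+1)/(2\Im p)\le3/(2h)$. So $d(p,i)\le r-a$, and $B(i,r)$ contains a particle.
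\end{proof}

\section{The process of discrepancies}\label{sec5}

For two coupled processes $A_t$ and $A_t'$, define
\[
D_t=\inf_{t'\le t}\dist\bigl(0,K(A_{t'}\triangle A'_{t'})\bigr),\qquad D_\infty=\lim_{t\to\infty}D_t .
\]
If $D_\infty\ge s$, the final aggregates agree in $U_s$. When both processes use the same excursions, \eqref{all} gives
\begin{equation}\label{speed}
\EE D_t^{-1/2}\le e^{Ct}D_0^{-1/2}.
\end{equation}
Taking $A'=\varnothing$, and then applying the isometry $z\mapsto-1/z$, we also get
\begin{equation}\label{speed2}
\EE\dist(0,K_t)^{-1/2}\le e^{Ct}\dist(0,K_0)^{-1/2},\qquad
\EE\max_{K_t}|p|^{1/2}\le e^{Ct}\max_{K_0}|p|^{1/2}.
\end{equation}
These bounds remain true if $\nu$ is restricted to a subset of the excursions, because the integrand in \eqref{all} is nonnegative.

The next proposition improves on \eqref{speed} at late times. Call an aggregate \emph{$b$-exposed} if $K(A)\cap U_3=\varnothing$ and $d(i,A)\le b$.

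\begin{proposition}\label{stable}
For every $b$ there are $C_b$ and $\beta=\beta_b>0$ such that the following holds for all $s>0$ and $t\ge0$. Let $A_0$ and $A_0'$ be $b$-exposed. Suppose that after time $t$ the two processes share the excursions starting in $[-2\Lambda s,2\Lambda s]$, the other excursions being either shared or independent. Then
\[
\PP(D_t\ge s,\ D_\infty<s/2)\le C_b\bigl(s+e^{-\beta t}/s\bigr).
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $b$. We may assume that $e^{-\beta t}\le s\le1/(8\Lambda)$. The first two steps apply to each process separately.

\emph{Step} 1 (excursions from $[-1,1]$): For $\zeta\in[-2,2]$, the isometry $z\mapsto-1/(z-\zeta)$ sends $A_0$ to an aggregate with $X\le1$ and $Y\ge c$. A point whose image has height $y$ lies within $1/y$ of $\zeta$. So Corollary~\ref{rise}(i) gives $\EE\dist(\zeta,K_\tau)\le Ce^{-c\tau}$ for all $\tau\ge0$.

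Let $\delta_\tau=\max_{\zeta\in[-2,2]}\dist(\zeta,K_\tau)$. The function being maximized is bounded and $1$-Lipschitz, so $\delta_\tau^2\le C\int_{-2}^2\dist(\zeta,K_\tau)\,d\zeta$. We can therefore fix $\beta>0$ with $\EE\delta_\tau\le Ce^{-3\beta\tau}$. Call a flight at time $\tau$ \emph{long} if its length exceeds $e^{-\beta\tau}$. By Lemma~\ref{screen}, the expected number of long flights from $[-1,1]$ after time $t$ is at most
\[
C\int_t^\infty e^{2\beta\tau}\,\EE\delta_\tau\,d\tau\le Ce^{-\beta t}.
\]

\emph{Step} 2 (the other excursions): Let $J=\RR\setminus[-1,1]$. Extended by zero, $u_{K_\tau,J}$ is subharmonic in the unit disc and vanishes on $(-1,1)$. The Poisson formula for the half-disc $U_{1/2}$ gives
\[
u_{K_\tau,J}(p)\le C|p|\int_{|q|=1/2,\ q\in\HH}u_{K_\tau}(q)\,\Im q\,|dq|\qquad(|p|\le1/4).
\]
By \eqref{jensen}, $\MM_{K_\tau,J}(U_{\Lambda s})$ is at most $Cs$ times this integral. On the semicircle we have $d(q,A_0)\le C+\log(1/\Im q)$. So Lemma~\ref{flux} shows that the expected number of particles ever deposited in $U_{\Lambda s}$ by excursions from $J$ is at most
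\[
Cs\int_{|q|=1/2,\ q\in\HH}\bigl(1+\log(1/\Im q)\bigr)\,|dq|\le Cs .
\]

\emph{Step} 3: Outside an event of probability $C(s+e^{-\beta t})$, neither process has a flight counted in Step 1 or a particle counted in Step 2. In that case no excursion from outside $[-2\Lambda s,2\Lambda s]$ deposits a particle in $U_{\Lambda s}$ after time $t$. Such excursions therefore do not change $\min(D_\tau,s)$. All decrements of this quantity after time $t$ are caused by shared excursions with no long flight. By \eqref{short}, the sum of all decrements of this kind has expectation at most $C\int_t^\infty e^{-\beta\tau}d\tau$. By Markov's inequality it exceeds $s/2$ with probability at most $Ce^{-\beta t}/s$.
\end{proof}

\section{Loss of memory}\label{sec6}

\subsection{Growing a prescribed arm}
In this subsection the aggregates grow toward $\infty$. Suppose that $K_0\subset\{|p|\le1\}$, and let $\sigma$ be the first time at which $Y\ge1$. By Corollary~\ref{rise}(ii), $\EE\max_{K_\sigma}|p|\le C$. So there is a constant $M$ such that, with probability at least $1/2$, the aggregate $A_\sigma$ is \emph{ready}, meaning that
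\[
K\subset\{|p|\le M\}\quad\text{and}\quad Y\ge1 .
\]
By \eqref{speed2} there is $M'\ge M$ such that a ready aggregate stays in $\{|p|\le M'\}$ for one unit of time with probability at least $1/2$, even if only a subset of the excursions is used. Put $\Gamma=[-M',M']\times(0,\Lambda^{-1}]$.

A ready aggregate may have arbitrarily many particles, so we cannot afford to suppress all unwanted growth. We confine it to $\Gamma$ instead.

\begin{lemma}\label{force}
Let $A_0$ be ready. Let $Q\subset\HH$ be a compact set containing $[-M',M']\times[\Lambda^{-2},M']$, and let $\nu(Q)$ be the mass of the excursions hitting it. Let $\mathcal Z$ be a measurable set of sequences $(z_1,\dots,z_N)$ with $z_j\notin\Gamma$ and $B(z_j,a)\subset Q$. Consider the event that the particles added during $[0,1]$ consist of a sequence from $\mathcal Z$, in this order, together with particles whose discs $B(\cdot,a)$ lie in $\Gamma$. This event has probability at least
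\[
\frac{e^{-\nu(Q)}}{2\,N!}\int_{\mathcal Z}\prod_{j=1}^N\MM^{(j)}(dz_j),\qquad
\MM^{(j)}=\MM_{K(A_0\cup\{z_1,\dots,z_{j-1}\})\cup\Gamma}.
\]
\end{lemma}

\begin{proof}
First run the process using only the excursions which miss $Q$. With probability at least $1/2$ it stays in $\{|p|\le M'\}$ until time $1$. Its new particles then have height less than $\Lambda^{-2}$, so their discs lie in $\Gamma$.

Independently, require that exactly $N$ excursions hit $Q$ during $[0,1]$, and that the $j$th of them first hits $K(A_0\cup\{z_1,\dots,z_{j-1}\})\cup\Gamma$ at $z_j$, with $(z_j)\in\mathcal Z$. This has twice the displayed probability.

On both events the two families do not interact. The first misses the discs $B(z_j,a)\subset Q$, and the second is stopped before meeting $\Gamma$. So the full process adds exactly the particles of the two families.
\end{proof}

For $z\in\HH$ define the \emph{cap} $S(z)=\{w\in\partial B(z,a):\Im w\ge\Lambda^{3/4}\Im z\}$, and let $\Pi(z,\cdot)$ be normalized hyperbolic length on $S(z)$. Let $p$ be a highest point of $K(A_0)$, where $A_0$ is ready. We claim that
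\begin{equation}\label{caps}
\MM^{(1)}(B(p,a/4))\ge c,\qquad\MM^{(j+1)}\ge c\,\Pi(z_j,\cdot),
\end{equation}
the latter whenever $z_1\in B(p,a/4)$ and each of $z_2,\dots,z_j$ lies in the cap of its predecessor.

The first bound follows from Lemma~\ref{local}, since the obstacle lies in $[-M',M']\times(0,Y]$. For the second, map $z_j$ to $i$ by a dilation and a translation. The heights of $z_1,\dots,z_j$ increase geometrically, so the obstacle is mapped into the fixed set $K_*=B(i,a)\cup([-C,C]\times(0,\Lambda^{1/4}])$. Its escape probability is at least $u_{K_*}$. By Hopf's lemma, the normal derivative of $u_{K_*}$ is bounded below on $S(i)$. This proves \eqref{caps}.

\begin{lemma}\label{arm}
There are constants $\lambda>1$, $k$ and $M''$ such that for every $L\in\mathbb N$ there is $p_L>0$ with the following property. Any two processes with $K_0,K_0'\subset\{|p|\le1\}$, run until their respective times $\sigma+1$, can be coupled so that with probability at least $p_L$ the resulting aggregates $A,A'$ share a particle in $B(i\lambda^{k+L},1)$ and satisfy
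\[
K(A\cup A')\subset\{|p|\le M''\lambda^L\},\qquad K(A\triangle A')\subset\{|p|\le M''\}.
\]
\end{lemma}

\begin{proof}
Choose $w$ in $S(i)$ slightly to the right of its top, and then $i\lambda$ in the interior of the arc $S(w)$. The points $i,w,i\lambda$ are not on one geodesic, so the circles of radius $a$ around $i$ and $i\lambda$ cross transversally at $w$. By the inverse function theorem, $\Pi^2(i,\cdot)\ge c\Vol$ on $B(i\lambda,3\eta)$ for some $\eta\in(0,1]$. By invariance,
\[
\Pi^2(z,\cdot)\ge c\Vol\ \text{ on }B(z^\uparrow,3\eta),\qquad\text{where }(x+iy)^\uparrow=x+i\lambda y .
\]
The map $z\mapsto z^\uparrow$ is $1$-Lipschitz for $d$.

Suppose that $A_\sigma$ is ready. The point $z_1=x+iy$ in \eqref{caps} lies in a fixed compact set. Put $v_j=\alpha_jx+i\lambda^jy^{\alpha_j}$, where $\alpha_j=\max(1-j/k,0)$. Then $v_0=z_1$, and $v_j=i\lambda^j$ for $j\ge k$. If $k$ is a large constant, then $d(v_j^\uparrow,v_{j+1})\le C/k\le\eta$. Hence $\Pi^2(z,\cdot)\ge c\Vol$ on $B(v_{j+1},\eta)$ for every $z\in B(v_j,\eta)$. In particular, $\Pi^{2k}(z_1,\cdot)\ge c\Vol$ on $B(i\lambda^k,\eta)$.

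Let $\pi$ be the law of a $\Pi$-chain of $2L$ steps started uniformly in $B(i\lambda^k,\eta)$, conditioned to lie in $B(i\lambda^{k+j},\eta)$ after $2j$ steps for all $j\le L$. This law does not depend on the aggregate. Apply Lemma~\ref{force} and \eqref{caps} with $N=2(k+L)+1$ and with $Q$ depending only on $L$. We find an event on which $A_\sigma$ is ready and the other new discs lie in $\Gamma$, and on which the distribution of $(z_{2k+1},\dots,z_N)$ dominates $p_L\pi$. Here $p_L>0$ does not depend on $A_0$.

The same holds for the second process. So the two can be coupled in such a way that, with probability at least $p_L$, both events occur with the same sequence $(z_{2k+1},\dots,z_N)$, drawn from $\pi$. All other discs then belong to $A_\sigma$ or to $z_1,\dots,z_{2k}$, or lie in $\Gamma$, and likewise for the second process. The stated inclusions follow with $M''$ independent of $L$.
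\end{proof}

\subsection{Proof of Theorem~\ref{memory}}
Let $\Phi(s)$ be the supremum of $d_{\mathrm{TV}}(A_\infty\cap U_s,A'_\infty\cap U_s)$ over pairs of aggregates for which $K(A_0\cup A_0')$ misses $U_1$. We first prove that $\Phi(s)\le Cs^\theta$.

\emph{Step} 1 (one attempt): Fix such a pair and apply Lemma~\ref{arm} after the inversion $z\mapsto-1/z$. Then restart the clock and drive both aggregates by one fresh Poisson process. Let $\mathcal G$ be the event of Lemma~\ref{arm}, and let $m=3M''\lambda^L$. On $\mathcal G$ the aggregates dilated by $m$ are $b$-exposed at time $0$, with $b$ independent of $L$, and $mD_0\ge3\lambda^L$.

Choose $T$ with $e^{-\beta T}=1/4$. Proposition~\ref{stable} gives
\begin{equation}\label{checks}
\PP\bigl(mD_{jT}\ge2^{-j},\ mD_\infty<2^{-j-1}\mid\mathcal G\bigr)\le C_12^{-j}\qquad(j\ge0),
\end{equation}
with $C_1$ independent of $L$. Fix $j_0$ with $\sum_{j\ge j_0}C_12^{-j}\le1/4$. Using \eqref{speed}, fix $L$ so large that $\PP(mD_{j_0T}<2^{-j_0}\mid\mathcal G)\le1/4$. From now on $L$ and $m$ are constants.

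On $\mathcal G$, let $\kappa$ be the first $j\ge j_0$ with $mD_{jT}<2^{-j}$. Off $\mathcal G$, put $\kappa=0$. Then \eqref{checks} yields
\begin{equation}\label{kappa}
\PP(\kappa=\infty)\ge p_L/2,\qquad\PP(\kappa=j)\le C2^{-j},\qquad\PP(\kappa=\infty,\ D_\infty<s)\le Cs .
\end{equation}
For the last bound, when $s$ is small, use \eqref{checks} with $2^{-j-2}<ms\le2^{-j-1}$.

\emph{Step} 2 (the cost of a failure): Let $Z_j=1/\dist(0,K(A_{jT}\cup A'_{jT}))$. By the definition of $\sigma$ we have $Z_j\ge1$. The bound $\EE\max_{K_\sigma}|p|\le C$ and \eqref{speed2} give $\EE Z_j^{1/2}\le Ce^{Cj}$. For a small constant $\theta_0\le1/4$, the Cauchy--Schwarz and Jensen inequalities give
\[
\EE[Z_\kappa^{\theta_0};\kappa<\infty]\le\sum_j\PP(\kappa=j)^{1/2}\bigl(\EE Z_j^{1/2}\bigr)^{2\theta_0}\le C_2 .
\]
By H\"older's inequality, for a sufficiently small $\theta\in(0,\theta_0)$,
\[
\EE[Z_\kappa^\theta;\kappa<\infty]\le C_2^{\theta/\theta_0}(1-p_L/2)^{1-\theta/\theta_0}=:q<1 .
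\]

\emph{Step} 3 (iteration): By \eqref{kappa}, the Markov property at time $\kappa T$ and scale invariance, the total variation distance in $U_s$ for our pair is at most
\[
Cs+\EE[\Phi(sZ_\kappa);\kappa<\infty].
\]
For $s_0>0$ let $H=\sup_{s\ge s_0}s^{-\theta}\Phi(s)$, which is finite. Since $Z_\kappa\ge1$, we get $\Phi(s)\le(C+qH)s^\theta$ for $s\in[s_0,1]$. For $s\ge1$ we have $\Phi(s)\le s^\theta$. Hence $H\le\max(1,C/(1-q))$, whatever $s_0$ is. Thus $\Phi(s)\le Cs^\theta$.

\emph{Step} 4 (the limit): By scaling, two seeds whose sets $K$ miss $U_S$ give laws on $U_s$ within $C(s/S)^\theta$ of each other. So along any sequence of seeds with $\dist(0,K_0)\to\infty$, the law of $A_\infty\cap U_s$ converges in total variation, to a limit which does not depend on the sequence. The limits are consistent in $s$ and define $\mathcal A$, and the asserted bound follows.

The maps $z\mapsto\alpha z+\zeta$ preserve the class of such sequences, so they preserve the law of $\mathcal A$. They form a group which acts simply transitively on $\HH$ by isometries. The intensity of $\mathcal A$ is invariant under this group, and it is locally finite because $\mathcal A$ is $a$-separated. By uniqueness of Haar measure it equals $\rho\Vol$ for some $\rho<\infty$. Corollary~\ref{vacant} passes to the limit and shows that $\rho>0$. \qed

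\section{Proof of the main theorem}\label{sec7}

In this section constants may depend on $A_0$. Put $M_0=3\Lambda e^{\operatorname{diam}A_0}$. For a direction $\vartheta$ at $o$, let $g_\vartheta$ be an isometry which sends $o$ to $iM_0$ and the ray in direction $\vartheta$ to the vertical segment toward $0$. Then $g_\vartheta A_0$ is $(\log M_0)$-exposed. Let
\[
H(\vartheta,n)=g_\vartheta^{-1}U_{M_0e^{-n}}
\]
be the half-plane whose boundary is perpendicular to the ray at distance $n$ from $o$.

Distant half-planes are almost independent for two reasons. The early history is forgotten, and the later growth in each half-plane depends only on nearby excursions.

\begin{lemma}\label{cov}
There is $c_0>0$ with the following property. Suppose that the angle between $\vartheta$ and $\vartheta'$ is at least $e^{-c_0n}$. Let $f$ and $f'$ be $[0,1]$-valued functions of $A_\infty\cap H(\vartheta,n)$ and $A_\infty\cap H(\vartheta',n)$, respectively. Then $|\Cov(f,f')|\le Ce^{-c_0n}$.
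\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $t=\alpha n$ and $s=e^{-\beta t/2}$, where $\beta$ comes from Proposition~\ref{stable} and $\alpha>0$ is a small constant. Then $M_0e^{-n}\le s/2$. By \eqref{speed2}, $K_t$ misses both $H(\vartheta,n/2)$ and $H(\vartheta',n/2)$, except with probability $Ce^{Ct-n/4}\le Ce^{-n/8}$.

Let $J$ and $J'$ be the preimages of $[-2\Lambda s,2\Lambda s]$ under $g_\vartheta$ and $g_{\vartheta'}$. These boundary arcs are seen from $o$ under an angle $O(s)$, so they are disjoint if $c_0<\alpha\beta/2$.

Let $\hat A$ agree with $A$ up to time $t$. Afterwards let it use the original excursions from $J$ and independent new excursions from the rest of the boundary. Define $\hat A'$ in the same way, with $J'$ and another independent family. Let $\hat f$ be the value of $f$ on $\hat A_\infty$, and $\hat f'$ the value of $f'$ on $\hat A'_\infty$. Proposition~\ref{stable}, with $D_t=\infty$, gives
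\[
\PP(f\ne\hat f)+\PP(f'\ne\hat f')\le Cs .
\]
Given $A_t$, the variables $\hat f$ and $\hat f'$ are independent. If $K_t$ misses the two half-planes above, then by Theorem~\ref{memory} their conditional means are within $Ce^{-\theta n/2}$ of deterministic numbers. Hence $|\Cov(f,f')|\le C(s+e^{-n/8}+e^{-\theta n/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that there is $c_1>0$ such that, for every Borel set $W\subset B(o,R)$,
\begin{equation}\label{second}
\EE\bigl(\#(A_\infty\cap W)-\rho\Vol W\bigr)^2\le Ce^{(2-c_1)R}.
\end{equation}
The part of $W$ in $B(o,R/2)$ has area, and number of particles, at most $Ce^{R/2}$. So we may discard it. Let $\{z_j\}$ be a maximal $1$-separated subset of $B(o,R)\setminus B(o,R/2)$. It has at most $Ce^R$ points. Partition $W$ into sets
\[
W_j\subset B(z_j,1)\subset H(\vartheta_j,n),
\]
where $\vartheta_j$ is the direction of $z_j$ and $n=R/2-2$.

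The counts $N_j=\#(A_\infty\cap W_j)$ are bounded by a constant. Theorem~\ref{memory} gives $\EE N_j=\rho\Vol W_j+O(e^{-\theta n})$. For each $j$, at most $C(e^{R-c_0n}+R)$ of the directions $\vartheta_k$ lie within $e^{-c_0n}$ of $\vartheta_j$. For all other $k$, Lemma~\ref{cov} gives $|\Cov(N_j,N_k)|\le Ce^{-c_0n}$. Summing these estimates proves \eqref{second}.

Let $\chi=c_1/6$. For an integer $m$, take a grid of radii in $[m-1,m]$ and a grid of directions, both with mesh comparable to $e^{-\chi m}$. They define at most $Ce^{3\chi m}$ sets of the form $\Sigma\cap B(o,R)$. By \eqref{second}, the probability that one of them has an error larger than $e^{(1-\chi)m}$ is at most $Ce^{(5\chi-c_1)m}$. This is summable, so almost surely it happens for only finitely many $m$.

Every set $\Sigma\cap B(o,R)$ with $R\in[m-1,m]$ lies between two of the grid sets, the smaller possibly empty, whose areas differ by at most $Ce^{(1-\chi)m}$. The theorem follows.
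\end{proof}

\section{Vacant discs}\label{sec8}

To produce a vacant disc we surround it by a ring of particles. We leave a gap of bounded size in the ring, since by Lemma~\ref{flux} few particles will ever pass through it.

\begin{lemma}\label{ring}
If $K_0\subset\{|p|\le1\}$ and $r\ge C$, then $\PP(A_\infty\cap B(ie^r,r-C)=\varnothing)\ge\exp(-Cre^r)$.
\end{lemma}

\begin{proof}
At the cost of a factor $1/2$ we may start from a ready aggregate. We describe a set of sequences to which Lemma~\ref{force} will be applied.

\emph{Step} 1 (the ring): Begin as in \eqref{caps}, using only a part of each cap on which $\Re(z_{j+1}-z_j)\ge c\,\Im z_j$. After a bounded number of steps we reach a particle $w_0$ with $\Re w_0>M'$ and $d(w_0,i)\le C$. Normalize $w_0$ to $i$ by a dilation and a translation. All earlier particles, and the set $\Gamma$, then lie in $P=[-C,0]\times(0,\Lambda^{-3/4}]$.

Use polar coordinates around $ie^r$, in which $w_0$ has angle $0$ and the angle increases to its right. Points of $P$ have radius at least $r+3a/4$ and angle in $[-C_1e^{-r},0]$. Points with radii $r_1,r_2$ and angular separation $\psi$ satisfy
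\begin{equation}\label{cos}
\cosh d=\cosh(r_1-r_2)+2\sinh r_1\sinh r_2\sin^2(\psi/2).
\end{equation}
Let $\varphi\asymp e^{-r}$ be the angle subtended by a chord of length $a$ of the circle of radius $r$, and let $\eta>0$ be a small constant.

Given $w_j$, let $p_j$ be the point of this circle at distance $a$ from $w_j$ in the direction of increasing angle. We require $w_{j+1}\in B(p_j,\eta)$, and continue as long as the angle of $p_j$ is at most $2\pi-C_1e^{-r}-2\varphi$. By \eqref{cos}, each step increases the angle by $(1+O(\eta))\varphi$. So there are at most $Ce^r$ steps.

\emph{Step} 2 (its probability): Let $p_j(\tau)$ be the point with the angle of $p_j$ and radius $r+\tau$, where $\tau\ge0$. By \eqref{cos},
\[
\frac{d}{d\tau}\cosh d(p_j(\tau),w_j)\ge-\sinh\eta+\cosh a-\cosh\eta\ge c .
\]
Every earlier $w_i$ is separated from $p_j$ by an angle of at least $(2-O(\eta))\varphi$. Every point of $P$ is separated from $p_j$ by an angle of at least $(1-O(\eta))\varphi$, and has radius at least $r+3a/4$. In both cases \eqref{cos} shows that the distance to $p_j(\tau)$ is at least $a+c$.

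So for $\tau\ge\eta/4$ the ray $p_j(\tau)$ stays at distance at least $c$ from the obstacle. By the angular separation, for a large constant $\tau$ the point $p_j(\tau)$ lies at depth $1$ in a half-plane which misses the obstacle. The escape probability there is at least $c$. By Harnack's inequality along the ray, it is at least $c$ at $p_j(\eta/4)$ as well. Lemma~\ref{local} shows that each step of the ring has mass at least $c$.

Apply Lemma~\ref{force} with $Q$ a disc of radius $r+C$, so that $\nu(Q)\le Ce^r$, and sum over the possible lengths $N\le Ce^r$. The ring is built, with all other growth confined to $\Gamma$, with probability at least $\exp(-Cre^r)$.

\emph{Step} 3 (the future): At this moment all particles have radius at least $r-\eta$, and $K$ covers the circle of radius $r$ except for an arc inside $B=B(w_0,C_2)$. An excursion which later deposits a particle inside the circle must reach $B$ before $K_t$. By Fact~\ref{riesz} and \eqref{jensen}, such excursions arrive at rate at most
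\[
\MM_{K_t\cup B}(B)\le C\sup_{B(w_0,C_2+1)}u_{K_t}.
\]
By Lemma~\ref{flux}, with probability at least $1/2$ there are at most $C_3$ of them in total. Each particle is at distance $a$ from an earlier one, so no particle ever has radius less than $r-\eta-aC_3$. Undoing the normalization moves the center of the ring by a bounded distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holes}]
It suffices to consider integer $R$. For the upper bound, apply Corollary~\ref{vacant} with $r=\log R+C$ to the $O(e^R)$ points of a $1$-net of $B(o,R)$, and use the Borel--Cantelli lemma.

For the lower bound, let $n=R/2$ and $r=\log R-\log\log R-C'$, so that $re^r\le e^{-C'}R$. Let $E_\vartheta$ be the event that the disc of radius $r-C$, centered at distance $n+r$ from $o$ in direction $\vartheta$, contains no particle. This disc lies in $H(\vartheta,n)$. Lemma~\ref{ring}, with $o=ie^{-n}$, gives $\PP(E_\vartheta)\ge e^{-c_0n/4}$ if $C'$ is large.

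Take $\lfloor e^{c_0n}\rfloor$ equally spaced directions. By Lemma~\ref{cov}, the proportion of them for which $E_\vartheta$ occurs has variance at most $Ce^{-c_0n}$. So it vanishes with probability at most $Ce^{-c_0n/2}$, which is summable in $R$.
\end{proof}

\end{document}
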